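\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\bbs}{\mathbb S}
\newcommand{\calP}{\mathcal P}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calI}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ds}{\,\mathrm d\sigma}

\title[Fast diffusion on the sphere with general potentials]{Ground states and sharp phase transitions for fast diffusion on the sphere with general attractive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a free energy on $\bbs^d$ in which a fast diffusion entropy, with exponent $0<m<1$, competes with a nonlocal attraction. Fetecau and Park found its ground states for the quadratic potential. We treat an infinite-dimensional class of potentials, which also contains the exponential potential of noisy transformers. We give an explicit criterion for the first phase transition to be continuous, which is necessary and sufficient for both of these potentials. Throughout the class, Dirac masses occur in ground states exactly when $m<1-\frac2d$, and the ground state is then unique up to rotation beyond a critical interaction strength. For $m\le 1-\frac2{d-1}$ we obtain the whole phase diagram. The main tool is a new entropy inequality, proved by harmonic extension. For linear diffusion it also confirms, for the transformer potential, a conjecture of Mun and Rosenzweig on uniqueness of critical points.
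\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the free energy
\begin{equation}\label{energy}
E_\kappa[\mu]=\frac1{m-1}\int_{\bbs^d}\rho^m\ds-\frac\kappa2\iint_{\bbs^d\times\bbs^d}w(\langle x,y\rangle)\dd\mu(x)\dd\mu(y)
\end{equation}
on the set $\calP(\bbs^d)$ of probability measures on the sphere, $d\ge1$. Here $\sigma$ is the surface measure normalized to mass one, $\rho$ is the density of the absolutely continuous part of $\mu$, $0<m<1$, and $\kappa>0$. The function $w$ is increasing, so the interaction is attractive, while the entropy is smallest at $\sigma$. Global minimizers of \eqref{energy} are called ground states. Since $m<1$, they may have a singular part. In Euclidean space this partial concentration of mass was studied in \cite{CDDFH,CDFL}.

The quadratic, or dipolar, potential corresponds to $w(t)=t-1$. It has been analysed for linear diffusion in \cite{FS,FL} and for slow diffusion in \cite{FPV,FPstab}. For fast diffusion, Fetecau and Park \cite[Theorem 4.1]{FP} determined the ground states in three open ranges of $m$. (Their energy is $|\bbs^d|^{1-m}$ times \eqref{energy}, after a rescaling of $\kappa$.) If $m>1-\frac2d$, a branch of densities leaves $\sigma$ at the linear stability threshold $\kappa_1$. If $1-\frac2{d-1}<m<1-\frac2d$, this branch later acquires a Dirac mass. If $m<1-\frac2{d-1}$, the ground state jumps, before $\kappa_1$, from $\sigma$ to a measure with a Dirac mass. Their proof uses the fact that this interaction depends only on the centre of mass, so that the equilibria are explicit.

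No such reduction is available for other potentials, such as $w(t)=e^{\beta t}$, which models self-attention in transformers \cite{GLPR}. Sufficient conditions for continuous or discontinuous transitions, with $m\ge1$, are given in \cite{CGPS,CG,CP,SS}. The sharp results closest to ours are those of Mun and Rosenzweig \cite{MR1,MR2}, for $m=1$. They found the exact set of $\beta$ for which the transition is continuous, using the Beckner--Onofri inequality \cite{Be}, which is specific to the logarithmic entropy. They also showed that $\sigma$ is the only critical point up to half of the critical strength, and tentatively conjectured that for continuous transitions this persists up to the critical strength.

We consider all smooth, increasing, strictly convex or affine, positive definite $w$; see (W) below. Let $\gamma_k$ be the eigenvalue of the interaction on harmonics of degree $k$, normalized by $\gamma_1=1$. Our main result, Theorem \ref{thm:main}, has three parts.
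\begin{itemize}
\item Suppose $\gamma_k\le\gamma_2^{k-1}$, as holds for the quadratic and exponential potentials. Apart from one degenerate case, the first transition is continuous if and only if
\begin{equation}\label{crit}
\gamma_2\le\theta_1:=\frac{(d-1)m-(d-3)}{(d+1)(3-m)}.
\end{equation}
In that case $\sigma$ is the only equilibrium for all $\kappa\le\kappa_1$. The exponent $1-\frac2{d-1}$ of \cite{FP} is the zero of $\theta_1$, and the threshold $\frac1{d+1}$ of \cite{MR2} is its value at $m=1$.
\item For every potential in the class, Dirac masses occur for some $\kappa$ if and only if $m<1-\frac2d$. Beyond a critical strength the ground state is then unique up to rotation, and its atom grows strictly with $\kappa$.
\item For every potential in the class and every $m\le1-\frac2{d-1}$ there is exactly one transition, from $\sigma$ directly to that branch.
\end{itemize}
The two borderline exponents, which are excluded in \cite[Theorem 4.1]{FP}, are covered. Remark \ref{rmk:open} lists what is not proved.

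Section \ref{sect:cp} sets up the problem and describes the form of the ground states. Section \ref{sect:trans} proves the entropy inequality and studies the transitions. Section \ref{sect:min} contains the main theorem and its application to the exponential potential. Two technical lemmas are proved in the appendices.

\section{Admissible potentials and equilibria of the energy}\label{sect:cp}

\subsection{The class of potentials}
Let $\calH_k$ be the space of spherical harmonics of degree $k$, $N_k$ its dimension, and $\Pi_k$ the projection onto it, which also acts on measures. The norm $\|\cdot\|_2$ is that of $L^2(\sigma)$. Given $x_0\in\bbs^d$, a function of $t=\langle x,x_0\rangle$ is called zonal, and primes denote derivatives in $t$. A zonal function that is smooth on the sphere is smooth in $t\in[-1,1]$. Let $P_k(t)$ be the zonal harmonic with $P_k(1)=1$, and let $\hat w_k=\int w(t)P_k(t)\ds$. We assume throughout:

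\medskip
\noindent\textbf{(W)} \emph{$w\in C^\infty([-1,1])$, $w'>0$, $\hat w_k\ge0$ for all $k\ge1$, and either $w$ is affine or $w''>0$ on $(-1,1)$.}
\medskip

By Rodrigues' formula, $\hat w_k$ is a positive multiple of $\int_{-1}^1w^{(k)}(t)(1-t^2)^{k+d/2-1}\dd t$. Hence $\hat w_1>0$, and $\hat w_2>0$ unless $w$ is affine. Also, (W) holds for $t+bt^2$ with $0\le b<\frac12$, and for every $w$ whose derivatives of order $k\ge1$ are all positive. Examples are $e^{\beta t}$ with $\beta>0$, and $-(a-t)^s$ with $a>1$, $0<s<1$. Set
\[
\kappa_1=\frac m{\hat w_1},\qquad K=\frac\kappa{\kappa_1},\qquad \gamma_k=\frac{\hat w_k}{\hat w_1},\qquad p=\frac1{1-m}.
\]
With $\lambda_k=k(k+d-1)$ we have $|P_k'|\le\lambda_k/d$ and $\hat w_k=\lambda_k^{-1}\int w'P_k'\,(1-t^2)\ds$. It follows that $0\le\gamma_k\le\gamma_1=1$. The $\gamma_k$ decay faster than any power of $k$.

From now on we replace $w$ by $(w-\hat w_0)/\hat w_1=\sum_{k\ge1}\gamma_kN_kP_k$. We write $(w*\mu)(x)=\int w(\langle x,y\rangle)\dd\mu(y)$ and
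\[
Q(\mu,\nu)=\int w*\mu\dd\nu=\sum_{k\ge1}\gamma_k\int\Pi_k\mu\;\Pi_k\nu\ds,\qquad Q(\mu)=Q(\mu,\mu)\ge0.
\]
The original energy difference $(E_\kappa[\mu]-E_\kappa[\sigma])/m$ then equals
\[
F_K(\mu)=D(\mu)-\frac K2Q(\mu),\qquad\text{where}\qquad D(\mu)=\frac{1-\int\rho^m\ds}{m(1-m)}.
\]
Define $\Phi$ by $\Phi''(z)=z^{m-2}$ and $\Phi(1)=\Phi'(1)=0$. Then $D(\mu)$ is $\int\Phi(\rho)\ds$ plus $p$ times the singular mass of $\mu$. Where we allow $m=1$, $D$ is the relative entropy with respect to $\sigma$.

Let $H>0$ be the Poisson integral of $\mu$ in the unit ball of $\mathbb R^{d+1}$. For $0\le r<1$ put $\mu^{(r)}=H(r\,\cdot)\sigma$, so that $\Pi_k\mu^{(r)}=r^k\Pi_k\mu$. Jensen's inequality gives
\begin{equation}\label{jensen}
D(\mu^{(r)})\le D(\mu).
\end{equation}
As $r\to1$, $H(r\,\cdot)\to\rho$ almost everywhere, and $H(r\,\cdot)^m$ is bounded in $L^{1/m}$. Hence $D(\mu^{(r)})\to D(\mu)$ for $m<1$. Thus $D$ is a supremum of weakly continuous functionals, and it is weakly lower semicontinuous.

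\subsection{Equilibria}
We call $\mu$ an \emph{equilibrium} if it minimizes the convex functional $\nu\mapsto D(\nu)-KQ(\mu,\nu)$ on $\calP(\bbs^d)$. For a positive continuous density this is the usual condition that $\Phi'(\rho)-Kw*\mu$ be constant.

\begin{lemma}\label{lem:EL}
Ground states exist, and they are equilibria. Let $\mu$ be an equilibrium and $h=\frac Kp\,w*\mu$. There is a constant $L\ge1$ such that
\begin{equation}\label{EL}
v:=L-h\ge0,\qquad \rho=v^{-p},
\end{equation}
and the singular part of $\mu$ is carried by $\{v=0\}$.
\end{lemma}

\begin{proof}
Existence follows from lower semicontinuity. By convexity of $D$,
\[
F_K((1-s)\mu+s\nu)\le F_K(\mu)+s\,[D(\nu)-D(\mu)-KQ(\mu,\nu-\mu)]+O(s^2),
\]
so ground states are equilibria.

Let $L\ge\max h$ be the smallest number with $\int(L-h)^{-p}\ds\le1$. Either this integral equals one, or $L=\max h$. In both cases some probability measure has density $v^{-p}$ and singular part on $\{v=0\}$. Let $\nu\in\calP(\bbs^d)$ have density $\rho_\nu$. Young's inequality $z^m\le mvz+(1-m)v^{1-p}$ gives
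\begin{align*}
\tfrac mp\,[D(\nu)-KQ(\mu,\nu)]&=1-mL-\int\rho_\nu^m\ds+m\int v\dd\nu\\
&\ge1-mL-(1-m)\int v^{1-p}\ds,
\end{align*}
with equality exactly for the measures just described. Finally, $L=\int v\ds\ge1$ by Jensen's inequality.
\end{proof}

An equilibrium is called \emph{regular} if $v>0$ everywhere, in which case it is a smooth positive density. Otherwise it is called \emph{singular}. At a regular ground state the second variation gives
\begin{equation}\label{second}
KQ(\zeta)\le\int v^{p+1}\zeta^2\ds\qquad\text{for all continuous $\zeta$ with }\int\zeta\ds=0.
\end{equation}

The next proof uses two-point symmetrization \cite{BT}.

\begin{lemma}[Symmetry of ground states]\label{lem:sym}
Let $\mu\ne\sigma$ be a ground state. Its centre of mass is $c_\mu=|c_\mu|x_0\neq0$ for some $x_0\in\bbs^d$, the function $h$ is strictly increasing in $t=\langle x,x_0\rangle$, and
\[
\mu=\alpha\delta_{x_0}+v^{-p}\sigma,\qquad 0\le\alpha<1,\qquad \alpha\,v(1)=0.
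\]
\end{lemma}

\begin{proof}
Let $R$ be the reflection along a unit vector $e$, and let $S_+=\{x:\langle x,e\rangle>0\}$. Write $\mu=\mu^{\rm ev}+o-R_\#o$, where $\mu^{\rm ev}=\frac12(\mu+R_\#\mu)$ and $o$ is a signed measure on $S_+$. Replacing $o$ by $|o|$ gives another probability measure with the same value of $D$. Moreover,
\[
Q(\mu)=Q(\mu^{\rm ev})+2\iint G\dd o\dd o,\qquad G(x,y)=w(\langle x,y\rangle)-w(\langle x,Ry\rangle),
\]
and $G>0$ on $S_+\times S_+$. By minimality, either $o\ge0$ or $o\le0$.

Since $\langle c_\mu,e\rangle=2\int\langle x,e\rangle\dd o$, the measure $\mu$ is invariant under $R$ whenever $e\perp c_\mu$. Thus $c_\mu\ne0$ and $\mu$ is zonal. If $\langle c_\mu,e\rangle>0$, then $o\ge0$ and $o\ne0$, so
\[
h(x)-h(Rx)=\frac{2K}p\int G(x,y)\dd o(y)>0\qquad\text{for }x\in S_+.
\]
Taking $e$ parallel to $x-x'$ shows that $h(x)>h(x')$ whenever $\langle x,x_0\rangle>\langle x',x_0\rangle$. Hence $v$ can vanish only at $x_0$, and Lemma \ref{lem:EL} completes the proof.
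\end{proof}

\subsection{Minimality of the uniform distribution}
Define
\[
K_c=\inf\{2D(\mu)/Q(\mu):Q(\mu)>0\},\qquad\kappa_c=\kappa_1K_c.
\]
We call the transition at $\kappa_c$ \emph{continuous} if $\sigma$ is the only ground state there, and \emph{discontinuous} otherwise.

\begin{lemma}\label{lem:Kc}
We have $0<K_c\le1$. The measure $\sigma$ is a ground state if and only if $K\le K_c$, and it is the only one if $K<K_c$. If the transition is continuous, then $K_c=1$, the ground states are regular for $K$ close to $1$, and their densities tend uniformly to $1$ as $K\searrow1$.
\end{lemma}

\begin{proof}
We have $D(\mu)\ge\frac12\int(1-\rho)_+^2\ds\ge\frac18\|\mu-\sigma\|_{TV}^2$ and $Q(\mu)\le\|w\|_\infty\|\mu-\sigma\|_{TV}^2$. Hence $K_c>0$. The densities $1+\eta t$ with $\eta\to0$ give $K_c\le1$. The second assertion follows from the definition of $K_c$.

Suppose the transition is continuous, and take ground states with $K\searrow K_c$. By lower semicontinuity they converge weakly to $\sigma$, so $h\to0$ uniformly. Since $L\ge1$, they are eventually regular. Then $\int v^{-p}\ds=1$ forces $\rho\to1$ uniformly. Using $\gamma_k\le1$ we get
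\[
0>F_K(\mu)\ge\tfrac12(1-K-o(1))\|\rho-1\|_2^2,
\]
and therefore $K_c=1$.
\end{proof}

\section{Critical interaction strengths and phase transitions}\label{sect:trans}

\subsection{An entropy inequality}
For $k\ge1$ define
\begin{equation}\label{theta}
c_k=\frac{d+k-1}{d+2k-1},\qquad\theta_k=1-\frac{2(2-m)}{3-m}\,c_k,\qquad\Gamma_k=\prod_{j=1}^{k-1}\theta_j.
\end{equation}
Thus $\Gamma_1=1$, and $\Gamma_2=\theta_1$ is the number in \eqref{crit}. The sequence $\theta_k$ is nondecreasing. In particular, $\theta_1\ge0$ implies $\theta_1^{k-1}\le\Gamma_k\le1$.

We need the refined Kato inequality of Stein and Weiss \cite{SW} and Calder\'on and Zygmund \cite{CZ}, in the following form.

\begin{lemma}\label{lem:kato}
If $H$ is harmonic on an open subset of $\mathbb R^{d+1}$ and $e$ is a unit vector, then $|\nabla^k\partial_eH|^2\le c_k|\nabla^{k+1}H|^2$ for all $k\ge1$.
\end{lemma}

\begin{proof}
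See Appendix \ref{app:kato}.
\end{proof}

The next proof starts from the Hardy--Stein identity \cite{St} and iterates it. Expansions of entropies in iterated gradients go back to Ledoux \cite{Le}, in the setting of Markov semigroups.

\begin{proposition}[Entropy inequality]\label{prop:ent}
Let $0<m\le1$ and $\theta_1\ge0$. For $\mu\in\calP(\bbs^d)$ and $0\le r<1$ set
\[
\calE(r)=D(\mu^{(r)})-\frac12\sum_{k\ge1}\Gamma_kr^{2k}\|\Pi_k\mu\|_2^2.
\]
Then $r^d\calE'(r)$ is nonnegative and nondecreasing. In particular,
\begin{equation}\label{ineq}
D(\mu)\ge\frac12\sum_{k\ge1}\Gamma_k\|\Pi_k\mu\|_2^2.
\end{equation}
Moreover, $\calE\equiv0$ if and only if either $\mu=\sigma$, or $\theta_1=0$ and $\mu=|x-a|^{1-d}\sigma$ for some $a\in\mathbb R^{d+1}$ with $|a|\le1$.
\end{proposition}

\begin{proof}
\emph{Step 1: A pointwise inequality.} Let $f_k=H^{m-2}|\nabla^kH|^2$. Write $T=\nabla^kH$, $S=\nabla^{k+1}H$ and $\xi=\nabla\log H$. Since $H$ and the entries of $T$ are harmonic,
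\begin{equation}\label{lap}
\Delta f_k=H^{m-2}\Big[2|S|^2-4(2-m)\langle T,S(\xi,\cdot)\rangle+(2-m)(3-m)|\xi|^2|T|^2\Big].
\end{equation}
By Lemma \ref{lem:kato}, $\langle T,S(\xi,\cdot)\rangle\le\sqrt{c_k}\,|S||\xi||T|$. Minimizing the resulting quadratic in $|\xi||T|$ gives
\begin{equation}\label{step}
\Delta f_k\ge2\theta_kf_{k+1}.
\end{equation}

\emph{Step 2: Iteration.} For $f$ smooth in the ball let $\bar f(r)=\int f(rx)\ds(x)$. Then $\bar f=f(0)+\calI\,\overline{\Delta f}$, where
\[
\calI g(r)=\int_0^rs^{-d}\int_0^su^dg(u)\dd u\dd s.
\]
Since $H(0)=1$ and $\Delta\Phi(H)=f_1$, we have $D(\mu^{(r)})=\calI\bar f_1(r)$. By \eqref{step}, $\bar f_k\ge f_k(0)+2\theta_k\calI\bar f_{k+1}$. All $\theta_k$ are nonnegative and $\calI$ preserves positivity, so iteration gives
\[
g_k:=\bar f_k-\sum_{j\ge k}2^{j-k}\theta_k\cdots\theta_{j-1}f_j(0)\,\calI^{j-k}1\ \ge\ 0.
\]

Let $Y$ be the term of degree $j$ in the Taylor series of $H$ at $0$. It equals $\Pi_j\mu$ on the sphere. We have $\Delta^j(Y^2)=2^j|\nabla^jY|^2=2^jf_j(0)$, and $\Delta^i(Y^2)(0)=0$ for $i<j$. Hence
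\[
r^{2j}\|\Pi_j\mu\|_2^2=2^jf_j(0)\,\calI^j1(r).
\]
It follows that $\calE=\calI g_1$, so $r^d\calE'(r)=\int_0^ru^dg_1(u)\dd u$. This proves the first assertion, and \eqref{ineq} follows from \eqref{jensen}.

\emph{Step 3: Equality.} Suppose $\calE\equiv0$. Then $g_1=0$. Since
\[
g_1=\calI\,\overline{(\Delta f_1-2\theta_1f_2)}+2\theta_1\calI g_2,
\]
equality holds in \eqref{step} for $k=1$ throughout the ball. Let $q=\frac{(3-m)(d+1)}{2d}>1$. As $\nabla^2H$ is trace free, \eqref{lap} can be written as
\[
\Delta f_1-2\theta_1f_2=2(1-\theta_1)H^{m-2}\Big|\nabla^2H-\frac qH\Big(\nabla H\otimes\nabla H-\frac{|\nabla H|^2}{d+1}\,\mathrm{Id}\Big)\Big|^2.
\]
Therefore $f=H^{1-q}$ satisfies $\nabla^2f=\lambda\,\mathrm{Id}$, with
\[
\lambda=\frac q{(d+1)(q-1)}\,\frac{|\nabla f|^2}f.
\]
In dimension at least two, an equation $\nabla^2f=\lambda\,\mathrm{Id}$ forces $\lambda$ to be constant. If $\lambda=0$, then $H$ is constant and $\mu=\sigma$. Otherwise $f=\frac\lambda2|x-z|^2+b$, and the formula for $\lambda$ gives $b=0$ and $q(d-1)=d+1$. The latter means $\theta_1=0$. Then $H$ is a multiple of $|x-z|^{1-d}$, with $|z|\ge1$. With $a=z/|z|^2$,
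\[
H(x)=(1-2\langle a,x\rangle+|a|^2|x|^2)^{(1-d)/2},
\]
which is the Poisson integral of $|x-a|^{1-d}\sigma$.

Conversely, for this $H$ and $\theta_1=0$ one finds $f_1=(d-1)^2|a|^2H$. This is harmonic, so $g_1=0$.
\end{proof}

\subsection{The first transition}
The test function in part b) below is the analogue of the quartic obstruction in \cite{MR2}.

\begin{proposition}\label{prop:onset}
Let $0<m\le1$.

\noindent a) Suppose $\theta_1\ge0$ and $\gamma_k\le\Gamma_k$ for all $k$. Then $K_c=1$, and every equilibrium with $K\le1$ satisfies $\calE\equiv0$.

\noindent b) If $\gamma_2>\theta_1$, then $K_c<1$.
\end{proposition}

\begin{proof}
a) Inequality \eqref{ineq} gives $K_c\ge1$, hence $K_c=1$. Let $\mu$ be an equilibrium with $K\le1$. Comparing it with $\nu=\mu^{(r)}$ in the definition of equilibrium gives
\[
D(\mu)-D(\mu^{(r)})\le K\sum_k\gamma_k(1-r^k)\|\Pi_k\mu\|_2^2.
\]
For $r<s<1$, Proposition \ref{prop:ent} and $K\gamma_k\le\Gamma_k$ give
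\[
D(\mu^{(s)})-D(\mu^{(r)})\ge(s-r)\,r^d\calE'(r)+\frac K2\sum_k\gamma_k(s^{2k}-r^{2k})\|\Pi_k\mu\|_2^2.
\]
Use \eqref{jensen}, let $s\to1$, and combine the two inequalities:
\[
(1-r)\,r^d\calE'(r)\le\frac K2\sum_k\gamma_k(1-r^k)^2\|\Pi_k\mu\|_2^2\le C(1-r)^2.
\]
Here we used $\|\Pi_k\mu\|_2^2\le N_k$ and the rapid decay of $\gamma_k$. The nonnegative nondecreasing function $r^d\calE'(r)$ thus tends to $0$ as $r\to1$, so it vanishes identically.

b) Let $Z=t^2-\frac1{d+1}\in\calH_2$ and $\rho=1+\eta t+\eta^2bZ$. We use
\[
\Phi(1+u)=\frac{u^2}2-\frac{2-m}6u^3+\frac{(2-m)(3-m)}{24}u^4+O(u^5),
\]
together with $\int t^2Z\ds=\|Z\|_2^2$ and $\int t^4\ds=\frac{3(d+1)}{2d}\|Z\|_2^2$. This gives
\[
F_1(\rho\sigma)=\frac{\eta^4\|Z\|_2^2}2\Big[(1-\gamma_2)b^2-(2-m)b+\frac{(2-m)(3-m)(d+1)}{8d}\Big]+O(\eta^5).
\]
For $b=\frac{(3-m)(d+1)}{4d}$ the bracket equals $b^2(\theta_1-\gamma_2)<0$. Hence $F_1$ takes negative values, and $K_c<1$.
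\end{proof}

\begin{remark}
The proof of b) shows that the weight $\Gamma_2$ in \eqref{ineq} cannot be increased, and $\Gamma_1=1$ is clearly optimal. For $m=1$, inequality \eqref{ineq} is not new: the Beckner--Onofri inequality \cite{Be} gives the same first two weights and larger ones for $k\ge3$. In that case it is the monotonicity of $r^d\calE'$ that gives new information.
\end{remark}

\subsection{Singular ground states}
We return to $0<m<1$. Define
\[
J(t,s)=\sum_{k\ge1}\gamma_kN_k(1-P_k(t))(1-P_k(s)),\qquad (Jz)(t)=\int J(t,\langle y,x_0\rangle)z(y)\ds(y).
\]
Since $0\le1-P_k(t)\le\lambda_k(1-t)/d$, we have $0\le J(t,s)\le C(1-t)(1-s)$. By the Funk--Hecke formula, a ground state as in Lemma \ref{lem:sym} satisfies
\begin{equation}\label{vJ}
v(t)=v(1)+\frac Kp\big[w(1)-w(t)-(J\rho)(t)\big].
\end{equation}
Part c) below adapts the classical argument that stable solutions of convex semilinear problems are minimal; see \cite{Du}.

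\begin{proposition}\label{prop:sing}
a) If $m\ge1-\frac2d$, every ground state is regular.

\noindent b) If $m<1-\frac2d$, then for large $K$ every ground state has an atom of mass $1-O(K^{-p})$.

\noindent c) Let $\mu=\alpha\delta_{x_0}+\rho\sigma$ and $\tilde\mu=\tilde\alpha\delta_{x_0}+\tilde\rho\sigma$ be singular ground states with the same axis $x_0$, for strengths $K\ge\tilde K$. Then $\rho\le\tilde\rho$. If $K=\tilde K$ then $\mu=\tilde\mu$, and if $K>\tilde K$ then $\alpha>\tilde\alpha$.
\end{proposition}

\begin{proof}
Note that $\int(1-t)^{-p}\ds<\infty$ if and only if $2p<d$, that is, $m<1-\frac2d$.

a) If $v(1)=0$, then $v\le C(1-t)$. Integrability of $\rho=v^{-p}$ then requires $2p<d$.

b) Let $b_0=\min w'>0$. From $F_K(\mu)\le F_K(\delta_{x_0})$ and $D\ge0$ we get
\[
b_0(1-|c_\mu|^2)\le w(1)-Q(\mu)\le\frac{2p}{mK}.
\]
Thus $\int(1-t)\rho\ds=1-|c_\mu|=O(1/K)$, and $J\rho\le C(1-t)/K$. By \eqref{vJ}, $v\ge\frac{Kb_0}{2p}(1-t)$ for large $K$. Hence $\int\rho\ds=O(K^{-p})$.

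c) Let $z=(\rho-\tilde\rho)_+$, so that $0\le z\le\rho$. For $0\le\eta\le\frac12$, the measure
\[
\mu-\eta\Big(z\sigma-\delta_{x_0}\int z\ds\Big)
\]
is a probability measure. Its energy is $C^2$ in $\eta$, because $\rho^{m-2}z^2\le\rho^m$. The first derivative at $\eta=0$ equals $p\,v(1)\int z\ds=0$. The second derivative is therefore nonnegative:
\begin{equation}\label{stabsing}
\int v^{p+1}z^2\ds\ge K\int z\,Jz\ds.
\end{equation}
On the other hand, \eqref{vJ}, $\tilde K\le K$ and $J\ge0$ give
\[
\tilde v-v\le\frac KpJ(\rho-\tilde\rho)\le\frac KpJz.
\]
Where $z>0$, strict convexity of $u\mapsto u^{-1/p}$ gives $\tilde v-v>\frac1pv^{p+1}z$. Multiplying by $z$ and integrating contradicts \eqref{stabsing}, unless $z=0$. So $\rho\le\tilde\rho$.

If $K=\tilde K$, we may exchange the two measures, and they coincide. If $K>\tilde K$, then \eqref{vJ} excludes $\rho=\tilde\rho$, so $\alpha>\tilde\alpha$.
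\end{proof}

\subsection{The range $m\le1-\frac2{d-1}$}
Here $d\ge4$, and the condition on $m$ reads $d\ge2p+1$, or equivalently $\theta_1\le0$. We show that regular non-uniform states are not minimizers. The first step is a convexity property.

\begin{lemma}\label{lem:convex}
Let $d\ge2$, let $w$ be non-affine, and let $\mu\neq\sigma$ be a regular ground state. Then $h''>0$ on $(-1,1)$.
\end{lemma}

\begin{proof}
Choose coordinates $x_1,x_2$ orthogonal to $x_0$, and let $\Omega=\{x_1>0,\ x_2>0\}$. The rotation fields in the planes $(x_1,t)$ and $(x_2,t)$ commute with convolution. Applied in succession, they send a zonal function $f$ to $x_1x_2f''$. Since $\rho=(L-h)^{-p}$, we obtain
\begin{equation}\label{rot}
x_1x_2h''=K\,w*(\chi-\zeta),
\end{equation}
where, with $(\cdot)_\pm\ge0$ the positive and negative parts,
\[
\zeta=x_1x_2v^{-p-1}(h'')_-,\qquad\chi=x_1x_2\big[v^{-p-1}(h'')_++(p+1)v^{-p-2}(h')^2\big].
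\]

Both functions are odd in $x_1$ and in $x_2$ and are nonnegative on $\Omega$, and $\chi\not\equiv0$. For $x,y\in\Omega$ put $b=x_1y_1$, $c=x_2y_2$ and $a=\langle x,y\rangle-b-c$. Then $(w*\chi)(x)$ is the integral over $y\in\Omega$ of $\chi(y)$ times
\[
w(a+b+c)-w(a+b-c)-w(a-b+c)+w(a-b-c).
\]
This kernel is positive by strict convexity of $w$. Hence $w*\chi>0$ on $\Omega$.

Multiply \eqref{rot} by $\zeta$, integrate, and use \eqref{second}:
\[
4K\int_\Omega\zeta\;w*\chi\ds=KQ(\zeta)-\int v^{p+1}\zeta^2\ds\le0.
\]
Therefore $\zeta=0$, and \eqref{rot} gives $h''>0$.
\end{proof}

The second step is an inequality between weighted means of a convex function. It takes over the role that the monotonicity result \cite[Lemma 3.1]{FP} plays for affine functions.

\begin{lemma}\label{lem:means}
Let $p>1$ and $d\ge2p+1$. Let $h$ be a smooth, strictly increasing, convex zonal function with $\int h\ds=0$. If $d=2p+1$, assume that $h$ is not affine. For $L>h(1)$ and $j>0$ set
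\[
M_j=\frac{\int h\,(L-h)^{-j}\ds}{\int(L-h)^{-j}\ds}.
\]
Then $pM_{p+1}>(p+1)M_p$.
\end{lemma}

\begin{proof}
See Appendix \ref{app:means}.
\end{proof}

We refer to the case in which $w$ is affine and $m=1-\frac2{d-1}$ as the \emph{degenerate case}.

\begin{proposition}\label{prop:noreg}
Let $d\ge4$ and $m\le1-\frac2{d-1}$. Outside the degenerate case, every ground state other than $\sigma$ is singular.
\end{proposition}

\begin{proof}
Suppose that $\mu\ne\sigma$ is a regular ground state. If $w$ is affine, then so is $h$, and $d>2p+1$. Otherwise $h$ is strictly convex by Lemma \ref{lem:convex}. In both cases Lemma \ref{lem:means} applies.

Let $\zeta=v^{-p-1}(h-M_{p+1})$, which has mean zero, and let $A=\int v^{p+1}\zeta^2\ds>0$. Since $\int v^{-p}\ds=1$,
\[
A=\int\zeta h\ds=-\int\zeta v\ds=M_{p+1}-M_p.
\]
By the definition of $h$, we also have $KQ(\zeta,\mu)=pA$ and $KQ(\mu)=pM_p$. The Cauchy--Schwarz inequality for $Q$ and \eqref{second} give
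\[
p^2A^2\le KQ(\zeta)\cdot KQ(\mu)\le A\cdot pM_p.
\]
Hence $pM_{p+1}\le(p+1)M_p$, which contradicts Lemma \ref{lem:means}.
\end{proof}

\section{Global minimizers of the energy}\label{sect:min}

Recall that $\theta_1$ and $\Gamma_k$ are given by \eqref{crit} and \eqref{theta}, and that $\sigma$ is a regular state. Define
\[
\kappa_s=\sup\{\kappa>0:\ E_\kappa\text{ has a regular ground state}\}\in[\kappa_c,\infty].
\]

\begin{theorem}[Ground states]\label{thm:main}
Let $d\ge1$ and $0<m<1$, and let $w$ satisfy \textup{(W)}. Then $0<\kappa_c\le\kappa_1$. The uniform distribution is the only ground state for $\kappa<\kappa_c$, and it is not a ground state for $\kappa>\kappa_c$. Every other ground state has the form $\alpha\delta_{x_0}+\rho\sigma$, with $\rho$ strictly increasing in $\langle x,x_0\rangle$. Moreover:

\smallskip
\noindent a) \textup{(First transition.)}
\begin{itemize}
\item If $\gamma_2>\theta_1$, then $\kappa_c<\kappa_1$ and the transition is discontinuous.
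\item If $\theta_1>0$ and $\gamma_k\le\Gamma_k$ for all $k$, then $\kappa_c=\kappa_1$ and the transition is continuous. In this case $\sigma$ is the only equilibrium for every $\kappa\le\kappa_1$, $\kappa_s>\kappa_1$, and the ground state densities tend uniformly to $1$ as $\kappa\searrow\kappa_1$.
\end{itemize}
If $\gamma_k\le\gamma_2^{k-1}$ for all $k\ge2$, then outside the degenerate case one of these alternatives holds. The transition is then continuous if and only if $\gamma_2\le\theta_1$.

\smallskip
\noindent b) \textup{(Concentration.)}
\begin{itemize}
\item If $m\ge1-\frac2d$, all ground states are smooth positive densities, for every $\kappa$.
\item If $m<1-\frac2d$, then $\kappa_s<\infty$. For each $\kappa>\kappa_s$ the ground state $\alpha_\kappa\delta_{x_0}+\rho_\kappa\sigma$ is unique up to rotation, and $\alpha_\kappa>0$. As $\kappa$ grows, $\rho_\kappa$ is pointwise nonincreasing and $\alpha_\kappa$ increases strictly to $1$.
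\end{itemize}

\smallskip
\noindent c) \textup{(Single transition.)} If $d\ge4$ and $m\le1-\frac2{d-1}$, then $\kappa_s=\kappa_c$. Thus the ground state is unique up to rotation for every $\kappa\ne\kappa_c$, and it has an atom for every $\kappa>\kappa_c$.
\begin{itemize}
\item Outside the degenerate case, $\kappa_c<\kappa_1$. At $\kappa_c$ there are exactly two ground states up to rotation: $\sigma$ and a singular one.
\item In the degenerate case, $\kappa_c=\kappa_1$. The ground states at $\kappa_1$ are exactly the measures $|x-a|^{1-d}\sigma$ with $|a|\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
The opening assertions are Lemmas \ref{lem:sym} and \ref{lem:Kc}.

\emph{Step 1: Part a).} If $\gamma_2>\theta_1$, then $K_c<1$ by Proposition \ref{prop:onset}b), and the transition is discontinuous by Lemma \ref{lem:Kc}.

In the second alternative, Propositions \ref{prop:onset}a) and \ref{prop:ent} show that $K_c=1$ and that $\sigma$ is the only equilibrium for $K\le1$. It is therefore the only ground state at $K=1$, and Lemma \ref{lem:Kc} gives the remaining claims.

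Finally, suppose $\gamma_k\le\gamma_2^{k-1}$ and $\gamma_2\le\theta_1$. Then $\gamma_k\le\theta_1^{k-1}\le\Gamma_k$. If $\theta_1=0$, then $\gamma_2=0$, which is the degenerate case. Otherwise $\theta_1>0$, and the second alternative holds.

\emph{Step 2: Part b).} The first claim is Proposition \ref{prop:sing}a). If $m<1-\frac2d$, Proposition \ref{prop:sing}b) gives $\kappa_s<\infty$ and $\alpha_\kappa\to1$. For $\kappa>\kappa_s$ all ground states are singular, so uniqueness and monotonicity follow from Proposition \ref{prop:sing}c). For any $\kappa'\in(\kappa_s,\kappa)$ we have $\alpha_\kappa>\alpha_{\kappa'}\ge0$.

\emph{Step 3: Part c), outside the degenerate case.} Proposition \ref{prop:noreg} gives $\kappa_s=\kappa_c$. We have $\gamma_2\ge0\ge\theta_1$, and the two numbers are not both zero. By part a), $\kappa_c<\kappa_1$ and there is a non-uniform ground state at $\kappa_c$. It is singular by Proposition \ref{prop:noreg}, and unique up to rotation by Proposition \ref{prop:sing}c).

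\emph{Step 4: Part c), degenerate case.} Here $\gamma_k=\Gamma_k$ for all $k$. Hence $K_c=1$ and $F_1(\mu)=\lim_{r\to1}\calE(r)$. As $\calE$ is nondecreasing and $\calE(0)=0$, the ground states at $K=1$ are the measures with $\calE\equiv0$. Proposition \ref{prop:ent} identifies them.

Now let $\mu\ne\sigma$ be a regular ground state for some $K$. Then $v$ is positive, affine and nonconstant, so it is a multiple of $|x-a|^2$ with $0<|a|<1$. Since $2p=d-1$ and $\mu$ has mass one, $\mu=|x-a|^{1-d}\sigma$. This measure also satisfies \eqref{EL} with $K=1$. Since $w*\mu$ is nonconstant, \eqref{EL} determines $K$. So $K=1$, and $\kappa_s=\kappa_1$.
\end{proof}

We now specialize to the transformer potential, and include linear diffusion. Let $I_\nu$ denote the modified Bessel function of the first kind.

\begin{corollary}\label{cor:trans}
Let $w(t)=e^{\beta t}$ with $\beta>0$, and let $d\ge1$ and $0<m\le1$. If
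\begin{equation}\label{bessel}
\frac{I_{(d+3)/2}(\beta)}{I_{(d+1)/2}(\beta)}\le\frac{(d-1)m-(d-3)}{(d+1)(3-m)},
\end{equation}
then $\kappa_c=\kappa_1$, and $\sigma$ is the only equilibrium for every $\kappa\le\kappa_1$. If \eqref{bessel} fails, then $\kappa_c<\kappa_1$.
\end{corollary}

\begin{proof}
Here $\gamma_k=I_{k+(d-1)/2}(\beta)/I_{(d+1)/2}(\beta)$. The Tur\'an inequality $I_{\nu-1}I_{\nu+1}<I_\nu^2$, valid for $\nu\ge1$ \cite{TN}, shows that $\gamma_{k+1}/\gamma_k$ decreases in $k$. Hence $\gamma_k\le\gamma_2^{k-1}$. Condition \eqref{bessel} says $\gamma_2\le\theta_1$, and it forces $\theta_1>0$. Apply Propositions \ref{prop:onset} and \ref{prop:ent}.
\end{proof}

\begin{remark}
For $m=1$, the threshold \eqref{bessel} is due to Mun and Rosenzweig \cite{MR1,MR2}. They proved uniqueness of the equilibrium for $\kappa\le\kappa_c/2$. The corollary extends it to $\kappa\le\kappa_c$ whenever the transition is continuous, which is their conjecture \cite[Section 2]{MR2} for this potential.
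\end{remark}

\begin{remark}\label{rmk:open}
For affine $w$ and $m>1-\frac2{d-1}$, the regular non-uniform ground state is unique up to rotation, by \cite[Lemma 3.1]{FP}. Together with part b), this settles the exponent $m=1-\frac2d$ for the quadratic potential, while part c) settles $m=1-\frac2{d-1}$.

For non-affine $w$ outside the range of part c), we do not prove uniqueness of the regular ground states, and we do not exclude singular ground states below $\kappa_s$. Part a) also leaves undecided the potentials with $\gamma_2\le\theta_1$ and $\gamma_k>\Gamma_k$ for some $k\ge3$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:kato}}\label{app:kato}

We may take $\partial_e=\partial_1$. Regard $\calH_j$ as the space of homogeneous harmonic polynomials of degree $j$, and use the inner product $[Y,Z]=Y(\partial)Z(0)$ on polynomials. Multiplication by $x_i$ is adjoint to $\partial_i$, and $|\nabla^jY|^2=j!\,[Y,Y]$ for $Y$ homogeneous of degree $j$. Let $A_j$ be the squared norm of $\partial_1:\calH_j\to\calH_{j-1}$, so that $A_1=1$.

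For $k\ge1$, the adjoint of $\partial_1$ sends $Z\in\calH_k$ to
\[
Z^+=x_1Z-\frac{|x|^2\partial_1Z}{d+2k-1}\in\calH_{k+1}.
\]
Using $\Delta(x_1Z)=2\partial_1Z$, we find
\[
[Z^+,Z^+]=[Z^+,x_1Z]=[Z,Z]+\Big(1-\frac2{d+2k-1}\Big)[\partial_1Z,\partial_1Z].
\]
Hence $A_{k+1}\le1+\frac{d+2k-3}{d+2k-1}A_k$. By induction, $A_{k+1}\le(k+1)c_k$ for all $k\ge1$.

Let $Y$ be the term of degree $k+1$ in the Taylor series of $H$ at a given point. At that point,
\[
|\nabla^k\partial_1H|^2=k!\,[\partial_1Y,\partial_1Y]\le(k+1)!\,c_k[Y,Y]=c_k|\nabla^{k+1}H|^2.
\]

\section{Proof of Lemma \ref{lem:means}}\label{app:means}

\emph{Step 1: A monotone function.} Let $\phi$ be a smooth zonal solution of $-\Delta_{\bbs^d}\phi=h$, and let $g=\phi'$. Then
\begin{equation}\label{geq}
(1-t^2)g'-d\,t\,g=-h.
\end{equation}
Hence $(1-t^2)^{d/2}g(t)=\int_t^1h(s)(1-s^2)^{d/2-1}\dd s$. This is positive on $(-1,1)$, because $h$ is increasing with mean zero. Differentiating \eqref{geq} twice gives
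\[
(1-t^2)g'''-(d+4)tg''-(2d+2)g'=-h''\le0.
\]
At a negative minimum of $g'$ on $[-1,1]$, whether interior or at an endpoint, the left side would be positive. Therefore $g'\ge0$.

Put $\tau=(1-t^2)gh'$. Integration by parts on the sphere gives, for smooth $\psi$,
\begin{equation}\label{stein}
\int h\,\psi(h)\ds=\int\tau\,\psi'(h)\ds.
\end{equation}
Let $V=h^2+d\,\tau$. Using \eqref{geq} we compute
\[
V'=(1-t^2)\big[d\,g\,h''+(d-2)g'h'\big]\ge0.
\]
So $V$ is nondecreasing, and it is nonconstant if $h$ is not affine.

\emph{Step 2: Identities for the means.} Let $v=L-h$, and let $\langle\cdot\rangle_j$ denote the mean with respect to the weight $v^{-j}\sigma$. Set
\[
y_j=\frac{M_j}j,\qquad R_j=\langle v\rangle_j=L-jy_j=\frac{\int v^{1-j}\ds}{\int v^{-j}\ds}>0.
\]
By Chebyshev's covariance inequality, $y_j>0$, $R_{j+1}<R_j$, and $\langle V\rangle_{j+1}\ge\langle V\rangle_j$. The last inequality is strict if $h$ is not affine. Differentiating the formula for $R_j$ gives
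\begin{equation}\label{yprime}
\frac{\partial y_j}{\partial L}=1-\frac{R_j}{R_{j+1}}.
\end{equation}
By \eqref{stein} with $\psi(h)=(L-h)^{-j}$, we have $\langle\tau\rangle_{j+1}=y_jR_{j+1}$. Also $\langle h^2\rangle_{j+1}=L^2-2LR_{j+1}+R_jR_{j+1}$. Adding these,
\begin{equation}\label{Vmean}
\langle V\rangle_{j+1}=L^2-R_{j+1}\big(L-(d-j)y_j\big).
\end{equation}
We must show that $\Theta(L):=y_{p+1}-y_p$ is positive for all $L>h(1)$.

\emph{Step 3: $\Theta'<0$ at every zero of $\Theta$.} Suppose $y_p=y_{p+1}=y$, so that $R_p=R_{p+1}+y$. Put $B=L-(d-p-1)y$. By \eqref{Vmean}, the inequality $\langle V\rangle_{p+2}\ge\langle V\rangle_{p+1}$ reads
\[
(R_{p+1}-R_{p+2})B\ge R_{p+1}\,y.
\]
Since $d\ge2p+1$, we also have $B\le L-py=R_p$. By hypothesis at least one of these two inequalities is strict. Hence
\[
(R_{p+1}-R_{p+2})R_p>R_{p+1}\,y,
\]
which is the same as $R_pR_{p+2}<R_{p+1}^2$. By \eqref{yprime},
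\[
\Theta'=\frac{R_p}{R_{p+1}}-\frac{R_{p+1}}{R_{p+2}}<0.
\]

\emph{Step 4: Conclusion.} Suppose first that $h$ is not affine. As $L\to\infty$,
\[
y_j=\frac1L\int h^2\ds+\frac{j+1}{2L^2}\int h^3\ds+O(L^{-3}).
\]
By \eqref{stein}, $\int h^3\ds=2\int\tau h\ds$. Therefore
\[
\Big(1+\frac d2\Big)\int h^3\ds=\int hV\ds>0,
\]
by Chebyshev's inequality. So $\Theta>0$ for large $L$. If $\Theta$ had a zero, it would have a largest one, where $\Theta'\ge0$. This contradicts Step 3.

If $h$ is affine, then $d>2p+1$. Apply the previous case to $h+\eta(t^2-\frac1{d+1})$ and let $\eta\searrow0$. This gives $\Theta\ge0$ on $(h(1),\infty)$. A zero would then be an interior minimum, which again contradicts Step 3.

\end{document}
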